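\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\um}{\underline{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of the CLT for spectral density estimates]
{A short proof of the central limit theorem for kernel estimates of
spectral densities of sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pan, Shao and Zhou (2010) obtained a central limit theorem for the kernel
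estimator of the spectral density of general sample covariance matrices.
We give a short self-contained proof, under weaker assumptions, by
exchanging the observations one at a time for a deterministic complex
number.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bX=(X_{ij})_{p\times n}$ have independent and identically
distributed (i.i.d.) real entries, and let $\bT$ be a non-random
$p\times p$ real symmetric positive definite matrix with empirical
spectral distribution $H_n$. Write $\lambda_1,\dots,\lambda_p$ for the
eigenvalues of the sample covariance matrix
$$
\bA_n=\frac1n\bT^{1/2}\bX\bX^T\bT^{1/2}.
$$
If $c_n=p/n\to c\in(0,1)$ and $H_n\to H$ weakly, their empirical
distribution tends to a law $F^{c,H}$ (Mar\v{c}enko and Pastur \cite{MP},
Silverstein \cite{S95}), which has a continuous density $f_{c,H}$ on
$(0,\infty)$ \cite{SC}. Its Stieltjes transform
$m(z)=\int(y-z)^{-1}dF^{c,H}(y)$ is determined as follows: for $z$ in the
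upper half-plane $\mathbb C^+$, the number $\um=cm(z)-(1-c)/z$ is the only
solution in $\mathbb C^+$ of
\begin{equation}\label{mp}
z=-\frac1{\um}+c\int\frac{t\,dH(t)}{1+t\um}.
\end{equation}
We write $F_n^0$, $f_n^0$, $m_n^0$, $\um_n^0$ for the law, density and
transforms belonging to $(c_n,H_n)$.

Jing, Pan, Shao and Zhou \cite{JPSZ} estimated the density by
$$
f_n(x)=\frac1{ph}\sum_{i=1}^pK\Big(\frac{x-\lambda_i}h\Big),
$$
with a kernel $K$ and a bandwidth $h=h(n)\to0$. Pan, Shao and Zhou
\cite{PSZ} established a central limit theorem (CLT) for $f_n$ by carrying
the martingale argument of Bai and Silverstein \cite{BS04} to a contour at
distance of order $h$ from the spectrum. In \cite{PSZ2} they reached
smaller bandwidths for $\bT=\bI$. Li, Schnelli and Xu \cite{LSX} proved a
CLT on all mesoscopic scales for diagonal $\bT$ and compactly supported
test functions, by combining local laws with cumulant expansions. Erd\H{o}s
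and Lee \cite{EL} recently used the same kind of tools for Hermitian
matrices with correlated entries.

Our purpose is to prove the CLT of \cite{PSZ} directly. We first state the
conditions. The kernel is a nonzero function, real on the real line and
analytic in a strip $|\Im\zeta|<v_0$, with
\begin{equation}\label{K1}
\sup_{|v|<v_0}\int|K(u+iv)|\,du<\infty .
\end{equation}
For Theorem \ref{th1} we also require
\begin{equation}\label{K2}
\int K(u)du=1,\quad\int uK(u)du=0,\quad
\int\big(u^2|K(u)|+|uK'(u)|\big)du<\infty .
\end{equation}
The support of $F^{c,H}$ will be an interval $[a_1,a_2]$. Only at zeros of
$f_{c,H}$ do we need anything further from $H_n$, namely that for every
compact $\mathcal U\subset(a_1,a_2)$ there are $M_1,M>0$ such that, for
large $n$ and $z\in\mathcal U+iv_0h$,
\begin{gather}
\Big|1-c_n(\um_n^0(z))^2\int\frac{t^2dH_n(t)}{(1+t\um_n^0(z))^2}\Big|
\ge M_1\sqrt{\Im z},\label{H1}\\
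\int\frac{dH_n(t)}{|1+t\um_n^0(z)|^4}\le M.\label{H2}
\end{gather}

\begin{theorem}\label{th1}
Let $x_1,\dots,x_d$ be distinct points. Assume that
\begin{itemize}
\item[1)] $nh^2/\log^4n\to\infty$ and $nh^3\to0$;
\item[2)] $K$ satisfies \eqref{K1} and \eqref{K2};
\item[3)] $EX_{11}=0$, $EX_{11}^2=1$, $EX_{11}^4=3$, $EX_{11}^8<\infty$,
and $c_n\to c\in(0,1)$;
\item[4)] the spectral norm $\|\bT\|$ is bounded and $H_n\to H$ weakly;
\item[5)] $F^{c,H}$ has support $[a_1,a_2]$ with $a_1>0$, all $x_j$ lie in
$(a_1,a_2)$, and either all $f_{c,H}(x_j)$ are positive or
\eqref{H1} and \eqref{H2} hold;
\item[6)] at each $x=x_j$ the Taylor remainder of $f_n^0$ satisfies
$$
\int K(y)\big[f_n^0(x-hy)-f_n^0(x)+hy(f_n^0)'(x)\big]dy=O(h^2).
$$
\end{itemize}
Then the vector $\big(ph(f_n(x_j)-f_n^0(x_j))\big)_{j\le d}$ converges in
distribution to $N(0,\sigma^2\bI)$. Here, with
$\widehat K(s)=\int K(u)e^{-isu}du$,
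\begin{equation}\label{sigma}
\sigma^2=\frac1{\pi^2}\int_0^\infty s|\widehat K(s)|^2ds
=-\frac1{2\pi^2}\iint K'(u_1)K'(u_2)\log(u_1-u_2)^2du_1du_2 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem1}
The hypotheses of \cite[Theorem 1]{PSZ} imply these. That theorem assumes
$nh^{5/2}\to\infty$ and sixteen moments. It also assumes \eqref{H1},
\eqref{H2} and a third condition of this type along a contour around the
whole spectrum. Our 6) is its bound on $\int y^2K(y)(f_n^0)''(y_0)dy$,
where the remainder is written in Lagrange's form; as there, the bound
must be uniform in $n$. Condition 6) holds automatically if
$f_{c,H}(x)>0$ and $\|\bT^{-1}\|$ is bounded (see Appendix 2).
\end{remark}

We deduce Theorem \ref{th1} from the next result, which corresponds to
\cite[Theorem 2]{PSZ}.

\begin{theorem}\label{th2}
Assume $h\to0$, $nh^2/\log^4n\to\infty$, \eqref{K1}, and 3), 4), 5). Put
$$
S_n(x)=\sum_{i=1}^pK\Big(\frac{x-\lambda_i}h\Big)
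-p\int K\Big(\frac{x-y}h\Big)dF_n^0(y).
$$
Then $(S_n(x_j))_{j\le d}$ converges in distribution to
$N(0,\sigma^2\bI)$, with $\sigma^2$ the first expression in
\eqref{sigma}.
\end{theorem}

\begin{remark}
Two slips in the statements of \cite{PSZ} are corrected above. The
normalization is printed there as $nh$. The contour formula on which the
proof rests is valid for $ph$, and with $nh$ the limiting covariance is
$c^{-2}\sigma^2\bI$. Also, the centering integral of their Theorem 2 is
printed over $[a_1,a_2]$, whereas the proof uses the whole line; $F_n^0$
need not be carried by $[a_1,a_2]$. We do not discuss the separate result
of \cite{PSZ} on the smoothed distribution function.
\end{remark}

In \cite{BS04,PSZ} the columns of $\bX$ are revealed one at a time and the
remaining ones are averaged out. Most of the labor goes into the resulting
conditional expectations of resolvents, and into a separate computation of
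the mean. We instead put a suitable complex number in place of each column
not yet revealed. The log-determinant then telescopes into a martingale of
quadratic forms and a drift, and the drift and the conditional covariance
are values of one and the same function $Q$. A single a priori estimate
suffices, and it holds along the whole line with no regularity assumption.
No truncation, local law or bound on the extreme eigenvalues is needed.

The construction is a discrete form of the method of characteristics.
Adding rank-one terms successively and following characteristics goes back
to \cite{MP}. The stopping time and Gronwall argument in Lemma
\ref{apriori} is modeled on those for Brownian flows by Huang and Landon
\cite{HL}, who also derive a mesoscopic CLT, and by von Soosten and Warzel
\cite{vSW}. Ma and Misiakiewicz \cite{MM} use a continuous flow for sample
covariance matrices. Moving a deterministic shift at each rank-one update
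is familiar from the barrier method \cite{BSS}, and martingale expansions
of log-determinants from Girko's method (see \cite{NV}). The mean and
covariance kernels that we arrive at are those of \cite{BS04}.

Sections 2 and 3 contain the proof of Theorem \ref{th2}. The a priori
estimate is proved in Appendix 1, where the three classical probabilistic
results that we use are also stated. Appendix 2 treats the regularity of
$\um_n^0$, Theorem \ref{th1} and Remark \ref{rem1}. The limiting mean and
variance are evaluated in Appendix 3.

\section{Martingale approximation of the processes}

We take $n$ large, and $M$ denotes constants that may change from line to
line. After dividing $\bT$, $x_j$ and $h$ by a constant we may assume
$\|\bT\|\le1$. The Frobenius norm is $\|\cdot\|_F$, and
$\|Y\|_q=(E|Y|^q)^{1/q}$. An estimate for $|\Im z|\asymp h$ is uniform
over $h/C\le|\Im z|\le Ch$ for each fixed $C$, with no restriction on
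$\Re z$. All functions of $z$ satisfy $F(\bar z)=\overline{F(z)}$, and the
subscripts $1,2$ on $w,b,g$ indicate evaluation at $z_1,z_2$. Put
$$
\eps_n=\frac{\log^2n}{\sqrt n\,h}\to0,\qquad
\gamma_k=\frac1{nh+n-k}\ge\frac1{2n}\quad(1\le k\le n).
$$
The sums over $k$ of $\gamma_k^{1/2}$, $\gamma_k$, $\gamma_k^{3/2}$,
$\gamma_k^2$ are $O(\sqrt n)$, $O(\log n)$, $O((nh)^{-1/2})$,
$O((nh)^{-1})$, respectively.

Write $\langle\phi(t)\rangle=c_n\int\phi\,dH_n$ and
$$
w=-\frac1{\um_n^0(z)},\quad b=\frac zw,\quad g=\frac1b-1,\quad
\Theta(z_1,z_2)=\Big\langle\frac{t^2}{(t-w_1)(t-w_2)}\Big\rangle .
$$
Equation \eqref{mp} takes the equivalent forms
\begin{equation}\label{eqw}
b=1-\Big\langle\frac t{t-w}\Big\rangle,\qquad
z=w+\langle t\rangle-\Big\langle\frac{t^2}{t-w}\Big\rangle .
\end{equation}
The first gives $\Im b<0$ on $\mathbb C^+$ and
\begin{equation}\label{traces}
\tr\bT(b\bT-z\bI)^{-1}=ng,\qquad \tr(b\bT-z\bI)^{-1}=pm_n^0(z).
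\end{equation}
The second gives
\begin{equation}\label{diff}
z_1-z_2=(w_1-w_2)(1-\Theta(z_1,z_2)),\qquad
\Theta(z,\bar z)=1-\frac{\Im z}{\Im w}<1.
\end{equation}
By the Cauchy--Schwarz inequality, therefore,
\begin{equation}\label{bounds}
|1-b|\le\sqrt{c_n},\quad|w-z|\le2,\quad
|\Theta(z_1,z_2)|^2\le\Theta(z_1,\bar z_1)\Theta(z_2,\bar z_2)<1 .
\end{equation}
In particular $1/M\le|b|\le2$, and $1-|\Theta(z_1,z_2)|\ge h/M$ when
$|\Im z_1|,|\Im z_2|\asymp h$.

Let $\bx_k$ be the $k$th column of $\bX$, let
$E_k=E(\cdot\,|\,\bx_1,\dots,\bx_k)$ and
$\bW_k=n^{-1}\sum_{j\le k}\bx_j\bx_j^T$. The interpolation is
$$
\bD_k=\bW_k+\Big(1-\frac kn\Big)b\bI-z\bT^{-1},\qquad
\bR_k=\Big(\bD_{k-1}-\frac bn\bI\Big)^{-1}.
$$
Thus $\bD_k=\bR_k^{-1}+\bx_k\bx_k^T/n$, and the complex symmetric matrix
$\bR_k$ depends only on $\bx_1,\dots,\bx_{k-1}$. Set
\begin{gather*}
q_k=\frac1n\bx_k^T\bR_k\bx_k,\qquad
\xi_k=b\Big(q_k-\frac1n\tr\bR_k\Big),\qquad
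\Delta_k=b\Big(\frac1n\tr\bR_k-g\Big),\\
y_k(z_1,z_2)=\frac{b_1b_2}{n^2}\tr\bR_k(z_1)\bR_k(z_2),\qquad
s_k=\frac{|b|^2}{n^2}\|\bR_k\|_F^2,\qquad Q=\sum_{k=1}^ny_k .
\end{gather*}
Then $b(1+q_k)=1+\Delta_k+\xi_k$. Since $EX_{11}^4=3$,
\begin{equation}\label{cov}
E_{k-1}\xi_k=0,\qquad E_{k-1}\xi_k(z_1)\xi_k(z_2)=2y_k(z_1,z_2).
\end{equation}

For $\eta=\Im z>0$ put
$$
\rho=|\Im b|+\eta/2,\qquad\eta_k=\eta/2+(1-k/n)\rho .
$$
Because $\bT^{-1}\ge\bI$, the imaginary parts of $\bR_k^{-1}$ and $\bD_k$
are at most $-\eta_k\bI$. So their inverses have norm at most $1/\eta_k$,
and $\Im\bR_k\ge\eta_k\bR_k^*\bR_k$. With $|b|^2\Im g=|\Im b|$ this yields
\begin{equation}\label{ward}
\frac{\eta_k}n\|\bR_k\bx_k\|^2\le\Im q_k,\qquad
s_k\le\frac{|\Im b|+2|\Delta_k|}{n\eta_k}.
\end{equation}
Here is the a priori estimate, which is proved in Appendix 1.

\begin{lemma}\label{apriori}
For $|\Im z|\asymp h$ and $1\le k\le n$,
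$$
\|\Delta_k\|_4\le M\eps_nn^{-1/2},\qquad
\|s_k\|_2\le M\gamma_k,\qquad\|\xi_k\|_4\le M\gamma_k^{1/2}.
$$
\end{lemma}

For $\Im z>4/n$ define
\begin{equation}\label{L}
L(z)=\sum_{k=1}^n\Big[\log\big(b(1+q_k)\big)
-\tr\log\Big(\bI+\frac bn\bR_k\Big)+bg\Big].
\end{equation}
The first logarithm is the principal one. It is analytic, since $1+q_k$ is
a nonzero point of the closed upper half-plane and $b$ lies in the open
fourth quadrant. The second is given by its power series.

\begin{lemma}\label{expansion}
We have $L'(z)=pm_n^0(z)-\tr(\bA_n-z\bI)^{-1}$, and for
$|\Im z|\asymp h$,
$$
E\Big|L(z)-\sum_{k=1}^n\xi_k(z)+\frac12Q(z,z)\Big|\le M\eps_n .
$$
\end{lemma}

\begin{proof}
The exponential of the $k$th term of \eqref{L} is
$be^{1-b}\det\bD_k/\det\bD_{k-1}$. Hence
$$
e^{L}=b^ne^{n(1-b)}\frac{\det(\bA_n-z\bI)}{\det(b\bT-z\bI)}.
$$
In the logarithmic derivative the terms containing $b'$ cancel by
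\eqref{traces}, and the first claim follows.

Let $\eta=\Im z>0$, $y_k=y_k(z,z)$ and $\delta_k=\Delta_k+\xi_k$, so that
$\|\delta_k\|_4\le M\gamma_k^{1/2}$. The identity
$(1+q_k)^{-1}=1-\bx_k^T\bD_k^{-1}\bx_k/n$ shows that
$|1+\delta_k|^{-1}\le M(1+\|\bx_k\|^2/(n\eta))$. Considering
$|\delta_k|\le1/2$ and $|\delta_k|>1/2$ separately, we get
$$
\log(1+\delta_k)=\delta_k-\tfrac12\delta_k^2+O(\Lambda_k|\delta_k|^3),
\qquad\Lambda_k=\log\Big(2+\frac{\|\bx_k\|^2}{n\eta}\Big),
$$
where $\|\Lambda_k\|_4\le M\log n$. Also
$$
\tr\log(\bI+b\bR_k/n)=bg+\Delta_k-\tfrac12y_k+O(s_k/(nh)).
$$
The terms linear in $\Delta_k$ cancel, and the $k$th term of \eqref{L}
equals
$$
\xi_k-\tfrac12y_k-\tfrac12(\xi_k^2-2y_k)
+O\Big(|\Delta_k|(|\xi_k|+|\Delta_k|)+\Lambda_k|\delta_k|^3
+\frac{s_k}{nh}\Big).
$$
By \eqref{cov} the $\xi_k^2-2y_k$ are martingale differences, so their sum
has $L^2$ norm at most $M(\sum\gamma_k^2)^{1/2}\le M\eps_n$. By H\"older's
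inequality and Lemma \ref{apriori}, the remainders have total expectation
at most
$$
M\sum_k\Big(\eps_nn^{-1/2}\gamma_k^{1/2}+\gamma_k^{3/2}\log n
+\frac{\gamma_k}{nh}\Big)\le M\eps_n.\qedhere
$$
\end{proof}

\subsection{The limit of $Q(z_1,z_2)$}

Let $\ell(z_1,z_2)=-\log(1-\Theta(z_1,z_2))$, with the principal branch.

\begin{lemma}\label{Qlimit}
For $|\Im z_1|,|\Im z_2|\asymp h$ we have
$E|Q(z_1,z_2)-\ell(z_1,z_2)|\le M\eps_n$.
\end{lemma}

\begin{proof}
We may assume $|z_1-z_2|\ge|\Im z_1|/4$. Indeed, the remaining case then
follows from Cauchy's formula in $z_2$ on the circle of radius
$|\Im z_1|/2$ about $z_1$.

If one of the points is large, say $|z_1|\ge1/\eps_n$, then $Q$ and $\ell$
are both negligible. By \eqref{eqw}--\eqref{bounds} we have
$\Theta(z_1,\bar z_1)\le M\eps_n^2$, so $|\ell|\le M\eps_n$,
$|\Im w_1|\le Mh$ and $|\Im b_1|\le Mh\eps_n^2$. Then \eqref{ward} and
Lemma \ref{apriori} give $Es_k(z_1)\le M\eps_n^2/n$. Hence
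$E|Q|\le\sum_k(Es_k(z_1)Es_k(z_2))^{1/2}\le M\eps_n$.

Now let $|z_1|,|z_2|\le1/\eps_n$. Fix $k$, put $\theta=k/n$, and abbreviate
$\bR^{(i)}=\bR_k(z_i)$. Taking $z_1(\bR^{(2)})^{-1}-z_2(\bR^{(1)})^{-1}$
eliminates $\bT$, and gives
$$
z_1\bR^{(1)}-z_2\bR^{(2)}=\bR^{(1)}\big[(z_1-z_2)\bW_{k-1}
+(1-\theta)b_1b_2(w_1-w_2)\bI\big]\bR^{(2)}.
$$
Apply $n^{-1}\tr$ and put
$e_k=n^{-1}\tr\bR^{(1)}\bW_{k-1}\bR^{(2)}-\theta ny_k$. Since $zg=w-z$,
\eqref{diff} turns the result into
\begin{equation}\label{solve}
ny_k=\frac\Theta{1-\theta\Theta}+\frac{1-\Theta}{1-\theta\Theta}
\Big(\frac{w_1\Delta_k(z_1)-w_2\Delta_k(z_2)}{z_1-z_2}-e_k\Big).
\end{equation}
We claim that
\begin{equation}\label{ek}
E|e_k|\le M\sqrt n\,\gamma_k/h .
\end{equation}
Granting this, average \eqref{solve} over $k$. The first term gives a
Riemann sum for $\int_0^1\Theta(1-\theta\Theta)^{-1}d\theta=\ell$, with
error at most $n^{-1}(1-|\Theta|)^{-2}\le M/(nh^2)$. In the second term
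$|1-\Theta|\le2|1-\theta\Theta|$. The fraction containing $\Delta_k$ has
$L^1$ norm at most $M/(\sqrt nh)$ by Lemma \ref{apriori}, and
$n^{-1}\sum_kE|e_k|\le M\log n/(\sqrt nh)$. All these errors are
$O(\eps_n)$.

To prove \eqref{ek}, fix $j<k$ and define $\widetilde\bR^{(i)}$ as
$\bR^{(i)}$ with $\bx_j$ omitted. The difference of these two matrices has
rank at most one, and both have norm $O(1/h)$. Since
$1/(nh)\le M\gamma_k^{1/2}$, Lemma \ref{apriori} shows that
$n^{-1}\|\widetilde\bR^{(i)}\|_F$ has $L^4$ norm $O(\gamma_k^{1/2})$. Put
$$
\bu_i=\frac{\bR^{(i)}\bx_j}{\sqrt n},\qquad
\widetilde\bu_i=\frac{b_i\widetilde\bR^{(i)}\bx_j}{\sqrt n},\qquad
\widetilde\delta_i=b_i\Big(\frac1n\bx_j^T\widetilde\bR^{(i)}\bx_j-g_i\Big).
$$
The Sherman--Morrison formula reads
$\widetilde\bu_i=(1+\widetilde\delta_i)\bu_i$. We have
$\|\bu_i\|\le M\|\bx_j\|/(\sqrt nh)$, and
$\|\widetilde\delta_i\|_4\le M\gamma_k^{1/2}$ by \eqref{quad} and Lemma
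\ref{apriori}. Therefore
$$
E\|\widetilde\bu_i-\bu_i\|^2\le M\gamma_k/h^2,\qquad
E\|\widetilde\bu_i\|^2\le Mn\gamma_k .
$$
It follows that
$E|\bu_2^T\bu_1-\widetilde\bu_2^T\widetilde\bu_1|\le M\sqrt n\gamma_k/h$.
By \eqref{quad} again,
$$
E\Big|\widetilde\bu_2^T\widetilde\bu_1
-\frac{b_1b_2}n\tr\widetilde\bR^{(2)}\widetilde\bR^{(1)}\Big|
\le M\gamma_k^{1/2}/h ,
$$
and the subtracted term equals $ny_k+O(1/(nh^2))$. Thus
$E|\bu_2^T\bu_1-ny_k|\le M\sqrt n\gamma_k/h$ for each $j<k$. Finally
$e_k=n^{-1}\sum_{j<k}(\bu_2^T\bu_1-ny_k)-y_k$ and $|y_k|\le M/(nh^2)$,
which proves \eqref{ek}.
\end{proof}

\section{The proof of Theorem \ref{th2}}

Let $\Gamma$ consist of the line $\Im z=-v_0h/2$, run from left to right,
and the line $\Im z=v_0h/2$, run from right to left. Define
$$
\cI_xF=\frac1{2\pi i}\int_\Gamma K\Big(\frac{x-z}h\Big)F'(z)\,dz .
$$
By \eqref{K1} and the mean value property, $K(\zeta)\to0$ as
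$\zeta\to\infty$ in $|\Im\zeta|\le v_0/2$. So Cauchy's formula and Lemma
\ref{expansion} give $S_n(x)=\cI_xL$. For a random analytic function $F$,
Cauchy's formula for $F'$ on circles of radius $v_0h/4$ and \eqref{K1}
give
\begin{equation}\label{norm}
\|\cI_xF\|_q\le M\sup\{\|F(z)\|_q:\ v_0h/4\le|\Im z|\le v_0h\}.
\end{equation}

The variables $Y_k(x)=\cI_x\xi_k$ are real martingale differences. From
Lemmas \ref{expansion} and \ref{Qlimit} and \eqref{norm},
$$
S_n(x)=\sum_{k=1}^nY_k(x)-\frac12\cI_x[\ell(z,z)]+o_p(1).
$$
Let $\cI_x\cI_{x'}$ act on the two variables $z_1,z_2$. By \eqref{cov},
Lemma \ref{Qlimit}, and \eqref{norm} in each variable,
$$
\sum_{k=1}^nE_{k-1}Y_k(x)Y_k(x')=2\cI_x\cI_{x'}Q
=2\cI_x\cI_{x'}\ell+o_p(1).
$$
Moreover $\sum_kEY_k(x)^4\le M\sum_k\gamma_k^2\to0$ by Lemma
\ref{apriori}. In Appendix 3 we show, for $x,x'\in\{x_1,\dots,x_d\}$, the
deterministic limits
\begin{equation}\label{limits}
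\cI_x[\ell(z,z)]\to0,\qquad
2\cI_x\cI_{x'}\ell\to
\begin{cases}\sigma^2,&x=x',\\0,&x\ne x'.\end{cases}
\end{equation}
The martingale CLT now applies to every nontrivial linear combination of
the sums $\sum_kY_k(x_j)$, and Theorem \ref{th2} follows. \qed

\section{Appendix 1}

We use the following three classical results.

(a) (\cite[Lemma 2.7]{BS98}) For a non-random complex matrix $\bB$ and
$q=2,4$,
\begin{equation}\label{quad}
\|\bx_1^T\bB\bx_1-\tr\bB\|_q\le M\|\bB\|_F .
\end{equation}

(b) (Freedman \cite{Fr}) If $Z_j$ are real martingale differences with
$|Z_j|\le C$ and $\sum E_{j-1}Z_j^2\le V$, then
$P(|\sum Z_j|\ge s)\le2\exp(-s^2/(2V+2Cs))$.

(c) (\cite[Theorem 35.12]{Bi}) If an array of real martingale differences
satisfies $\sum EZ_j^4\to0$ and $\sum E_{j-1}Z_j^2\to V$ in probability,
with $V>0$ constant, then $\sum Z_j\to N(0,V)$ in distribution.

\begin{proof}[Proof of Lemma \ref{apriori}]
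Let $\eta=\Im z>0$, $y_k=y_k(z,z)$ and $\alpha_k=\rho/(n\eta_k)$. Since
$\rho\le3/2$,
$$
(1+\alpha_k)\eta_k=\eta_{k-1},\qquad\alpha_k\le M\gamma_k,\qquad
\alpha_k\le2/(n\eta_k).
$$
The two halves of the $k$th step change the trace by
\begin{align*}
\widetilde y_k&=\frac bn\tr(\bR_k-\bD_{k-1}^{-1})
=\frac{b^2}{n^2}\tr\bR_k^2\Big(\bI+\frac bn\bR_k\Big)^{-1},\\
U_k&=\frac bn\tr(\bR_k-\bD_k^{-1})
=\frac{b^2}{n^2}\,\frac{\bx_k^T\bR_k^2\bx_k}{1+\Delta_k+\xi_k}.
\end{align*}
As $\tr\bD_0^{-1}=ng$ by \eqref{traces}, we have
\begin{equation}\label{tele}
\Delta_k=\widetilde y_k+\sum_{j<k}(\widetilde y_j-U_j).
\end{equation}
The first inequality in \eqref{ward} gives $|U_k|\le2/(n\eta_k)$. Also
$$
|y_k|\le s_k,\quad|\widetilde y_k|\le2s_k,\quad
|\widetilde y_k-y_k|\le Ms_k/(n\eta_k),\quad s_k\le M/(nh^2).
$$
In particular $\Delta_1$ and all increments $\Delta_k-\Delta_{k-1}$ are
uniformly $o(1)$.

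Let $\tau$ be the first $k$ with $|\Delta_k|>\eta/8$, and $\tau=\infty$ if
there is none. The event $\{j<\tau\}$ depends only on
$\bx_1,\dots,\bx_{j-1}$. For $k\le\min(\tau,n)$ we have $|\Delta_k|\le1$,
so $|\widetilde y_k|\le6/(n\eta_k)$ by \eqref{ward}. For $j<\tau$ we have
$|\Im b|+2|\Delta_j|\le\rho-\eta/4\le\rho(1-|\Delta_j|)$, so \eqref{ward}
gives
\begin{equation}\label{sharp}
s_j\le\alpha_j(1-|\Delta_j|).
\end{equation}

For $j<\tau$ put $V_j=U_j-y_j/(1+\Delta_j)$. Then $|V_j|\le M/(n\eta_j)$
and
\begin{equation}\label{V}
(1+\Delta_j)V_j=\frac{b^2}{n^2}\big(\bx_j^T\bR_j^2\bx_j-\tr\bR_j^2\big)
-\xi_jU_j .
\end{equation}
By \eqref{quad}, \eqref{sharp} and
$\|\bR_j^2\|_F\le\|\bR_j\|_F/\eta_j$, we obtain
$E_{j-1}|\xi_j|^2\le M\alpha_j$ and then
$E_{j-1}|V_j|^2\le M\alpha_j/(n\eta_j)^2$. Taking conditional expectations
in \eqref{V} gives $(1+\Delta_j)E_{j-1}V_j=-E_{j-1}\xi_jV_j$, whence
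$|E_{j-1}V_j|\le M\alpha_j/(n\eta_j)$.

For each $k$ apply (b) to the real and imaginary parts of
$n\eta_k(V_j-E_{j-1}V_j)I(j<\tau)$, $j<k$. Here $\eta_k\le\eta_j$ and
$\sum\alpha_j\le M\log n$. We find that, with probability at least
$1-n^{-10}$,
\begin{equation}\label{good}
\Big|\sum_{j<\min(k,\tau)}V_j\Big|\le\frac{M\log n}{n\eta_k}
\qquad\text{for all }k\le n .
\end{equation}

Suppose that \eqref{good} holds and let $k\le\min(\tau,n)$. Insert
$y_j-U_j=y_j\Delta_j/(1+\Delta_j)-V_j$ in \eqref{tele}. By \eqref{sharp},
$$
|\Delta_k|\le B_{k-1}+\frac{M\log n}{n\eta_k},\qquad
\text{where }B_k=\sum_{j\le k}\alpha_j|\Delta_j| .
$$
Because $(1+\alpha_k)\eta_k=\eta_{k-1}$, it follows that
$$
\eta_kB_k\le\eta_{k-1}B_{k-1}+M\alpha_k\frac{\log n}n .
$$
Summing, we get $\eta_kB_k\le Mn^{-1}\log^2n$, and so
$|\Delta_k|\le M\log^2n/(nh)=o(h)$. Consequently $\tau=\infty$. Thus on the
event \eqref{good} we have $|\Delta_k|\le M\eps_nn^{-1/2}$ and
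$s_k\le M\gamma_k$ for every $k$. On its complement use $|\Delta_k|\le M/h$
and $s_k\le M$. This proves the first two estimates, and the third follows
from \eqref{quad}.
\end{proof}

\section{Appendix 2}

For $z\in\mathbb C^+$ let $v=\Im w$ and $r(z)=v/|w'(z)|$. The next lemma
shows that $w$ is nearly linear on scales much smaller than $r$. Its last
assertion is the analogue of a bound of Biane \cite{Bia} for free
convolution with the semicircle law.

\begin{lemma}\label{scale}
We have $r\ge\Im z$ and $|w''/w'|\le3/r$, and $r$ is $4$-Lipschitz. On
bounded subsets of $\mathbb C^+$, uniformly in $n$, we have $r\ge v^3/M$
and $|w_1-w_2|\le M|z_1-z_2|^{1/3}$.
\end{lemma}

\begin{proof}
Put $I_4=\langle t^2|t-w|^{-4}\rangle$ and
$J=\langle t^2(t-w)^{-2}(t-\bar w)^{-1}\rangle$, so that $\Im J=vI_4$. By
\eqref{diff},
\begin{equation}\label{wprime}
\frac1{w'}=1-\Theta(z,z)=\frac{\Im z}v-2ivJ
=\frac{\Im z}v+2v^2I_4-2iv\Re J .
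\end{equation}
Hence $1/|w'|\ge\Im z/v$ and $1/|w'|\ge2v|J|\ge2v^2I_4$. Differentiating
$1/w'=1-\Theta(z,z)$ gives
$$
\Big|\frac{w''}{w'}\Big|=2|w'|^2\big|\langle t^2(t-w)^{-3}\rangle\big|
\le2|w'|^2(|J|+2vI_4)\le6|w'|^2|J|\le\frac3r .
$$
Thus $|\nabla r|\le r(|w'|/v+|w''/w'|)\le4$.

On bounded sets $I_4\ge1/M$, because $w$ is bounded and
$\langle t^2\rangle\to c\int t^2dH>0$. So $|w'|\le Mv^{-2}$. Together with
$|w'|\le v/\Im z$ this gives $|w'|\le M(\Im z)^{-2/3}$. Now integrate from
$z_1$ to $z_2$ along the path that first rises by $|z_1-z_2|$, then runs
parallel to $z_2-z_1$, and then descends.
\end{proof}

\begin{lemma}\label{regular}
Under 5), for $x=x_j$ we have $r(x+h\zeta)/h\to\infty$ uniformly for
$\zeta$ in compact subsets of $\mathbb C^+$.
\end{lemma}

\begin{proof}
Since $r$ is Lipschitz, it suffices to show $r(x+i\eta)/\eta\to\infty$ for
$\eta=v_0h$. The functions $w$ are equicontinuous and satisfy
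$\Im w\ge\Im z$, and every limit point solves \eqref{eqw} for $(c,H)$. By
uniqueness, $w\to w_\infty=-1/\um$ uniformly on bounded subsets of
$\mathbb C^+$. By Stieltjes inversion, for $u>0$,
\begin{equation}\label{vlimit}
v(u+i\eta)\to\Im w_\infty(u)=\pi c|w_\infty(u)|^2f_{c,H}(u),\qquad
|w_\infty(u)|\ge u/2 .
\end{equation}
If $f_{c,H}(x)>0$, the claim follows from $r\ge v^3/M$.

Otherwise \eqref{H1} and \eqref{H2} hold. Since
$1+t\um_n^0=(w-t)/w$, they give $1/|w'|\ge M_1\sqrt\eta$ and $I_4\le M$ at
$u+i\eta$ for all $u$ in a neighborhood of $x$. Thus
$r\ge M_1v\sqrt\eta$, and it remains to prove
$v(x+i\eta)/\sqrt\eta\to\infty$.

Suppose instead that $v(x+i\eta)<C\sqrt\eta$ along a subsequence, where we
may take $C\ge2/M_1$. Let $(u_1,u_2)\ni x$ be the maximal interval on which
$v(u+i\eta)<C\sqrt\eta$. The set $\{f_{c,H}>0\}$ is dense in $[a_1,a_2]$,
so $u_1,u_2\to x$ by \eqref{vlimit}. At $z_j=u_j+i\eta$ we have
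$v=C\sqrt\eta$, and \eqref{wprime} gives
$$
M_1\sqrt\eta\le\sqrt\eta/C+MC^2\eta+2C\sqrt\eta\,|\Re J(z_j)| .
$$
So $|\Re J(z_j)|\ge M_1/(5C)$ for large $n$. Also by \eqref{wprime},
$\partial v/\partial u=\Im w'$ has the sign of $\Re J$. Therefore
$\Re J(z_1)\le0\le\Re J(z_2)$, and $|J(z_1)-J(z_2)|\ge2M_1/(5C)$. But
changing the three factors in $J$ one at a time shows that
$$
|J(z_1)-J(z_2)|\le3|w_1-w_2|\big(I_4(z_1)+I_4(z_2)\big),
$$
which tends to zero by Lemma \ref{scale}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By \eqref{K2} and 6),
$$
ph\big(f_n(x)-f_n^0(x)\big)-S_n(x)
=ph\int K(y)\big[f_n^0(x-hy)-f_n^0(x)\big]dy=O(nh^3).
$$
Now apply Theorem \ref{th2}. The second equality in \eqref{sigma} is
checked in Appendix 3.
\end{proof}

\begin{proof}[Proof of the last sentence of Remark \ref{rem1}]
If $f_{c,H}(x)>0$, then $v\ge1/M$ in a fixed half-disc about $x$. By Lemma
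\ref{scale}, $w'$ and $w''$ are bounded there. Hence
$f_n^0=\Im(-1/w)/(\pi c_n)$ has a uniformly bounded and Lipschitz
derivative near $x$. Moreover $f_n^0$ is uniformly bounded, since
\eqref{traces} and \eqref{diff} give
$|m_n^0|\le M\|\bT^{-1}\|\langle t/|t-w|\rangle\le M$. So the bracket in 6)
is at most $Mh^2y^2$ in absolute value for all $y$, and \eqref{K2} gives
6).
\end{proof}

\section{Appendix 3}

It remains to prove \eqref{limits}. Substitute $z=x+h\zeta$, so that
$\zeta$ runs over the fixed lines $\Im\zeta=\pm v_0/2$, on which
$K(-\zeta)$ is integrable. We extend $r$ by $r(\bar z)=r(z)$.

\medskip\noindent{\bf The mean.}
Since $\ell(z,z)=\log w'(z)$, Lemma \ref{scale} gives
$h|\frac d{dz}\ell(z,z)|\le3h/r(z)$. This is bounded, and it tends to zero
for each $\zeta$ by Lemma \ref{regular}. Dominated convergence gives the
first limit.

\medskip\noindent{\bf The covariance.}
Let $z_1=x+h\zeta_1$ and $z_2=x'+h\zeta_2$. By \eqref{diff}, for
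$z_1\ne z_2$,
\begin{equation}\label{kernel}
h^2\frac{\partial^2\ell}{\partial z_1\partial z_2}
=\frac{h^2w_1'w_2'}{(w_1-w_2)^2}-\frac{h^2}{(z_1-z_2)^2}.
\end{equation}
We have $|\Im\ell|\le\pi/2$, because $|\Theta|<1$. Schwarz's integral
formula in $z_1$ and Cauchy's estimate in $z_2$ then show that
\eqref{kernel} is bounded, uniformly in $\zeta_1,\zeta_2$ and $n$. So it is
enough to find its pointwise limit. There are three cases.

If $x\ne x'$, then $|w_1-w_2|\ge|z_1-z_2|/2\ge1/M$, while
$h|w_j'|\le3h/r(z_j)\to0$. The limit is $0$.

If $x=x'$ and $\zeta_1\ne\zeta_2$ lie in the same half-plane, note that
$hw''/w'\to0$ uniformly on the segment $[z_1,z_2]$. Hence $w_2'/w_1'\to1$
and $(w_1-w_2)/(hw_1')\to\zeta_1-\zeta_2$. The limit is again $0$.

If $x=x'$ and $\zeta_1,\zeta_2$ lie in opposite half-planes, then
$|w_1-w_2|^2\ge|\Im w_1\,\Im w_2|$. The first term of \eqref{kernel} is at
most $h^2/(r(z_1)r(z_2))\to0$ in modulus, and the limit is
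$-(\zeta_1-\zeta_2)^{-2}$.

Thus the covariance vanishes in the limit for $x\ne x'$. For $x=x'$ two
pairs of lines contribute equally. Taking their orientations into account,
with $\zeta_1=u_1+iv_0/2$ and $\zeta_2=u_2-iv_0/2$, we obtain
$$
2\cI_x\cI_x\ell\to-\frac1{\pi^2}\iint
\frac{K(-\zeta_1)K(-\zeta_2)}{(\zeta_1-\zeta_2)^2}\,du_1du_2 .
$$
Insert $-(\zeta_1-\zeta_2)^{-2}=\int_0^\infty se^{is(\zeta_1-\zeta_2)}ds$,
apply Fubini's theorem, and move both lines to the real axis. The result is
$\pi^{-2}\int_0^\infty s|\widehat K(s)|^2ds=\sigma^2$. This proves
\eqref{limits}.

Finally assume \eqref{K2}. We have
$\log u^2=2\int_0^\infty s^{-1}(\cos s-\cos su)\,ds$, and the truncated
integrals $\int_\delta^N$ are bounded by $2|\log|u||$. The function $K'$ is
bounded, $\int(1+|u|)|K'(u)|du<\infty$ and $\int K'(u)du=0$. Dominated
convergence therefore gives
$$
-\frac12\iint K'(u_1)K'(u_2)\log(u_1-u_2)^2du_1du_2
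=\int_0^\infty\frac{|\widehat{K'}(s)|^2}s\,ds
=\int_0^\infty s|\widehat K(s)|^2ds ,
$$
which is the second equality in \eqref{sigma}.

\end{document}
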